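# Entropy criteria for maximally entangled eight- and nine-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract** Zha, Song and Feng [1] gave a criterion for the four-qubit states of least average purity. The corresponding entropy problem has since been solved for four qubits, and for seven qubits in the von Neumann case. Here we solve it for eight and nine qubits at every Rényi order $2\le q\le\infty$. The largest average entropies over balanced cuts are $26/7$ and $244/63$ bits. The eight-qubit maximizer is unique, and it minimizes every concave nondecreasing potential of the cut purities. The nine-qubit maximizers form an explicit one-parameter family. For eight qutrits the maximum is $136/35$ trits.

Protocols such as secret sharing and quantum error correction need states that are highly entangled across many cuts at once. For most numbers of qubits, no state is maximally entangled across all cuts. Facchi et al. [2] therefore proposed to minimize the average $\pi_{ME}$ of the purities $\pi_A=\mathrm{Tr}\,\rho_A^2$ over the balanced cuts $A|\bar A$, where $|A|=\lfloor n/2\rfloor$. For four qubits, Ref. [1] wrote $\pi_{ME}=(1+K)/3$ with $K\ge0$, which gives the criterion $K=0$.

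Gour and Wallach [3] classified the four-qubit minimizers and showed that cluster states maximize the average Rényi entropy for $q\ge2$. Recently Lewis [4] settled the remaining orders for four qubits, and found the optimal average purity and von Neumann entropy for seven. For larger systems, exact results concern two other quantities. One is the minimum of $\pi_{ME}$, which equals $3/35$ for eight qubits and $1/14$ for nine by the shadow inequalities [5] (see also [6,8]). The other is the largest number of maximally entangled cuts, found for eight to twelve qubits by Zhang and coworkers [7,8], who also obtained its asymptotic density [9]. For eight qutrits the count is also known [8,9], and entropy deficits have been optimized among stabilizer states [10].

Neither quantity determines the largest value of

$$\bar S_q=\binom{n}{\lfloor n/2\rfloor}^{-1}\sum_{|A|=\lfloor n/2\rfloor}S_q(\rho_A),\qquad S_q(\rho)=\frac{\log_2\mathrm{Tr}\,\rho^q}{1-q}. \tag{1}$$

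Since $-\log\pi_A$ is convex, a state gains entropy by concentrating its excess purity on a few cuts. We find exactly how far this concentration can go. To our knowledge, the resulting entropy maxima and the lists of maximizers are new.

Consider an arbitrary pure state of $n$ qubits. Let $w_V$ be the sum of $\langle P\rangle^2$ over the Pauli strings $P$ with support exactly $V$. As in Ref. [8], define the *defect*

$$D_A=2^{|A|}\pi_A-1=\sum_{\emptyset\ne V\subseteq A}w_V . \tag{2}$$

Because $\pi_A=\pi_{\bar A}$, we have

$$1+D_{\bar A}=2^{\,n-2|A|}(1+D_A). \tag{3}$$

For a balanced cut $c=A|\bar A$, put $D_c=D_A$. There are 35 such cuts for $n=8$ and 126 for $n=9$. Two states are *equivalent* if they differ by local unitaries and a permutation of the parties. Throughout, $f$ denotes a concave nondecreasing function on $[0,\infty)$ with $f(0)=0$.

**Criterion 1.** *Every pure eight-qubit state satisfies*

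$$\sum_c f(D_c)\ge4f(1)+3f(3). \tag{4}$$

*The state $\Psi_8$ of Eq. (11) gives equality for every $f$. If $f$ is strictly concave, only states equivalent to $\Psi_8$ give equality.*

**Criterion 2.** *Every pure nine-qubit state satisfies*

$$\sum_c\log_2(1+D_c)\ge16. \tag{5}$$

*Equality holds exactly for the states equivalent to some $\Psi_9(\phi)$ of Eq. (13).*

**Criterion 3.** *Every pure eight-qutrit state, with $D_A=3^{|A|}\pi_A-1$, satisfies*

$$\sum_c f(D_c)\ge2f(8). \tag{6}$$

*The state defined by Eq. (14) gives equality for every $f$.*

The inequalities are proved in Appendices A–C, and the equality cases are classified in Appendix D. Taking $f(x)=x$ in Eq. (4) recovers the known minimum of $\pi_{ME}$, and taking $f(x)=1$ for $x>0$ recovers the known count.

For $q\ge2$ we have $S_q\le S_2=-\log_2\pi_A$, with equality for flat spectra, that is, when all nonzero eigenvalues coincide. The three optimal examples below have flat spectra on every balanced cut. Hence, for all $2\le q\le\infty$,

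$$\max\bar S_q=\begin{cases}26/7&\text{for eight qubits},\\ 244/63&\text{for nine qubits},\\ (136/35)\log_23&\text{for eight qutrits}.\end{cases} \tag{7}$$

Up to equivalence, the qubit maximizers are exactly $\Psi_8$ and the $\Psi_9(\phi)$.

We now examine the states that meet the criteria. Let $\sigma_0,\dots,\sigma_3=I,X,Y,Z$, and let $\beta_k=(\sigma_k\otimes I)(|00\rangle+|11\rangle)/\sqrt2$ be the Bell states. On the pairs $12,34,56,78$ consider

$$\psi_z=\sum_{k=0}^3z_k\,\beta_k^{\otimes4},\qquad |z_k|=\tfrac12 . \tag{8}$$

The three cuts between two pairs and two pairs are flat of rank 4, so $D_c=3$. In 24 further cuts, each side holds one whole pair and two half pairs. These are maximally mixed, because tracing out the remaining pair removes the coherence in $k$.

The last eight cuts split every pair. For $1357|2468$ the coefficient matrix is $\frac14\sum_k z_k\sigma_k^{\otimes4}$. The eigenvalues of the marginal are therefore

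$$\tfrac1{16}\big[1+2r\,\mathrm{Re}(z_0\bar z_1+z_2\bar z_3)+2rs\,\mathrm{Re}(z_0\bar z_2+z_1\bar z_3)+2s\,\mathrm{Re}(z_0\bar z_3+z_1\bar z_2)\big], \tag{9}$$

with $r,s=\pm1$, each occurring four times. Exchanging the qubits of one pair changes the sign of $z_2$. Thus four cuts have the spectrum (9), with defect $D'$, and four have it with $z_2\to-z_2$, with defect $D''$. Summing squares gives

$$D'+D''=8\sum_{k<l}(\mathrm{Re}\,z_k\bar z_l)^2=1+2\Big|\sum_kz_k^2\Big|^2. \tag{10}$$

For the state

$$\Psi_8=\tfrac12\big(\beta_0^{\otimes4}+\beta_1^{\otimes4}+i\beta_2^{\otimes4}-i\beta_3^{\otimes4}\big), \tag{11}$$

these two spectra are flat of ranks 16 and 8. Its nonzero defects are thus $1,1,1,1,3,3,3$. The eight-qubit graph state of Refs. [7,8] has the same defects, so it is equivalent to $\Psi_8$.

Next, let $\mathcal C$ be the four-dimensional space of four-qubit vectors fixed by $XXXX$, $YYYY$ and $ZZZZ$. The strings

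$$(a_1,a_2,a_3)=(XYZI,\ YZXI,\ ZXYI),\qquad(b_1,b_2,b_3)=(YXZI,\ ZYXI,\ XZYI) \tag{12}$$

act on $\mathcal C$, up to signs, as the Pauli operators of two logical qubits $a$ and $b$. A string that does not preserve $\mathcal C$ maps it to an orthogonal space. The other strings fall into 16 classes modulo the stabilizer:

- The trivial class is the stabilizer itself.
- The class of each $a_i$ or $b_j$ consists of one weight-three string on each triple.
- The class of each $a_ib_j$ consists of two weight-four strings and two weight-two strings on complementary pairs. Call this pairing $\kappa(i,j)$. It changes whenever exactly one of $i,j$ changes.

Let $|{+},{+}\rangle\in\mathcal C$ be a unit vector fixed by $a_1$ and $b_1$. Its images under $a_2$, $b_2$, $a_2b_2$ define $|{-},{+}\rangle$, $|{+},{-}\rangle$, $|{-},{-}\rangle$. With $Z|r\rangle=r|r\rangle$, put

$$\Psi_9(\phi)=\tfrac12\sum_{r=\pm}\Big(|r,+\rangle_{1234}|r,+\rangle_{5678}+re^{i\phi}|r,-\rangle_{1234}|r,-\rangle_{5678}\Big)|r\rangle_9 . \tag{13}$$

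Primes will refer to the block $5678$. We have $\rho_{ab9}=(1+a_1Z_9)/8$, and likewise for the primed block. Among the operators $a_ib_ja'_kb'_l$, only $a_1b_1a_1'b_1'$ has a nonzero mean.

Hence exactly 18 strings of weight one to four have nonzero mean, and each mean is $\pm1$. They are the six block stabilizers, eight strings representing $a_1Z_9$ or $a_1'Z_9$, and four representing $a_1b_1a_1'b_1'$. The last twelve have distinct supports of size four. So all four-qubit marginals are flat, two have defect 3, twelve have defect 1, and the rest have defect 0. This gives equality in Eq. (5).

The marginal on qubits 1–8 determines $e^{i\phi}$, and only finitely many local unitaries preserve $\mathcal C$, up to phase [11]. The family therefore contains infinitely many inequivalent states.

Our last example has eight qutrits, the first number of qutrits for which maximal entanglement across all cuts is impossible [12]. In $\mathbb F_9=\mathbb F_3(i)$ let $\nu=1+i$, so that $\nu\bar\nu=-1$. Take the length-eight code with words

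$$\big(x_1\pm x_2,\ \ \nu(x_2\pm x_3),\ \ x_3\pm ix_4,\ \ \nu(x_4\pm x_1)\big),\qquad x\in\mathbb F_9^4, \tag{14}$$

where each entry stands for two coordinates. Every word has Hermitian norm zero, so the code is self-dual. It defines a stabilizer state with flat marginals, in which $1+D_A$ counts the words supported in $A$ [13].

Regard the four coordinate pairs as the sides of a square with corners $x_j$, and prescribe four zero coordinates. Two whole adjacent sides leave one corner free. Two opposite sides, or one whole side and two half sides, force $x=0$. Four half sides give $x_4=\pm ix_4$, and again $x=0$. Hence two cuts have defect 8 and the others have defect 0.

In conclusion, we have obtained the largest average Rényi entropy of every order $q\ge2$ for eight qubits, nine qubits and eight qutrits, together with all maximizers in the qubit cases. These maximizers have maximally mixed marginals on any three qubits, in line with the eight-qubit conjecture of Ref. [1].

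The orders $q<2$ remain open, and the answer does change there. For $z=(1,i,u,-iu)/2$ with $u=e^{i\pi/4}$, the eight cuts described by Eq. (9) have eigenvalues $(1\pm2^{-1/2})/16$. Their von Neumann entropy is about $3.60$ bits, compared with an average of $3.5$ for $\Psi_8$. We conjecture, but have not proved, that $\Psi_9(\phi)$ minimizes $\sum_cf(D_c)$ for every $f$.

## Appendix A

This appendix collects standard consequences of the shadow inequalities [5]. Write $W_j(A)=\sum_{V\subseteq A,\,|V|=j}w_V$, and write $W_j$ when $A$ is the whole system.

On two copies of the state, let $F_i$ swap the copies of party $i$. Then $\pi_A=\langle\prod_{i\in A}F_i\rangle$, and any product of the commuting positive operators $1\pm F_i$ has nonnegative mean. For qubits, $2F_i=1+\Sigma_i$ with $\Sigma=X\otimes X+Y\otimes Y+Z\otimes Z$, and $w_V=\langle\prod_{i\in V}\Sigma_i\rangle$.

The product $\prod_{i\in A}(1-\Sigma_i)$ gives

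$$1+W_2(A)+W_4(A)+\cdots\ \ge\ \tfrac12(1+D_A). \tag{A1}$$

For $|A|=4$, average $(3+\Sigma_i)\prod_{j\in A\setminus i}(1-\Sigma_j)$ over $i\in A$. The coefficient of $w_V$ is $(-1)^{|V|}(3-|V|)$. Therefore

$$w_A\le3+W_2(A)-2W_1(A),\qquad D_A\le3+W_3(A)+2W_2(A). \tag{A2}$$

For global identities we use $\pi_A=\pi_{\bar A}$ together with $d^k\sum_{|A|=k}\pi_A=\sum_{j=0}^k\binom{n-j}{k-j}W_j$, where $d$ is the local dimension and $W_0=1$.

For $n=8$, let $\tau=\langle\prod_i(1-F_i)\rangle=\sum_A(-1)^{|A|}\pi_A\ge0$. For qubits,

$$16\tau=32-16(8+W_1)+8(28+7W_1+W_2)-4(56+21W_1+6W_2+W_3)+70+2\sum_cD_c,$$

that is,

$$\sum_cD_c=13+8\tau+22W_1+8W_2+2W_3. \tag{A3}$$

For qutrits, define $w_V$ by summing $|\langle P\rangle|^2$ over generalized Pauli strings. The same substitution gives

$$\sum_cD_c=16+\tfrac{81}2\tau+27W_1+9W_2+3W_3. \tag{A4}$$

For nine qubits, let $\tau'=\sum_i\langle(1+F_i)\prod_{j\ne i}(1-F_j)\rangle=\sum_A(-1)^{|A|}(9-2|A|)\pi_A\ge0$. Then

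$$\begin{aligned}8\tau'={}&144-56(9+W_1)+20(36+8W_1+W_2)-6(84+28W_1+7W_2+W_3)\\&+126+56W_1+21W_2+6W_3+W_4,\end{aligned}$$

so that

$$W_4\ge18+8W_1+W_2. \tag{A5}$$

## Appendix B

To prove Eq. (4), we first show that

$$\sum_c\min(D_c,1)\ge7,\qquad\sum_c\min(D_c,3)\ge13. \tag{B1}$$

A five-qubit set $E$ has $1+D_E\ge4$ by Eq. (3). Equation (A1) then gives

$$\sum_{A\subset E,\,|A|=4}D_A\ge W_2(E)+W_4(E)\ge1 .$$

This local inequality appears in Ref. [8]. Its outer bound remains true when each $D_A$ is replaced by $\min(D_A,1)$. There are 56 sets $E$, and each four-set lies in four of them. The truncated sum is therefore at least 14 over four-sets, or 7 over cuts.

The second inequality is immediate if five or more cuts have $D_c>3$. Otherwise, average Eq. (A2) over the two sides of such a cut to get $D_c-3\le\frac12W_3+W_2$. Truncation then removes at most $2W_3+4W_2$ from Eq. (A3), which leaves at least 13.

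Now put $\gamma=\frac12[f(3)-f(1)]\ge0$ and $\alpha=f(1)-\gamma\ge0$. Concavity and monotonicity give

$$f(x)\ge\alpha\min(x,1)+\gamma\min(x,3).$$

Hence $\sum_cf(D_c)\ge7\alpha+13\gamma=4f(1)+3f(3)$.

If $f$ is strictly concave, then $\alpha,\gamma>0$, and the pointwise bound is strict unless $x\in\{0,1,3\}$. Equality in Eq. (4) thus requires exactly four defects 1 and three defects 3. By Eq. (A3), it also requires $W_1=W_2=W_3=0$.

For Eq. (6) it suffices to prove $\sum_c\min(D_c,8)\ge16$, because $f(x)\ge\frac18f(8)\min(x,8)$. This is clear if two cuts have $D_c>8$, and it follows from Eq. (A4) if none has. Suppose that $A|\bar A$ is the only one. For $i\in A$,

$$1+D_A=1+D_{\bar A}\le1+D_{\bar A\cup i}=9(1+D_{A\setminus i}).$$

Averaging over $i$ gives $D_A-8\le\frac94(W_3+2W_2+3W_1)$. Subtracting this from Eq. (A4) leaves at least 16. ∎

## Appendix C

Here we prove Eq. (5). Call two four-subsets of the nine qubits *neighbours*, $A\sim B$, if they are disjoint. This defines a 5-regular graph. Two sets with a common neighbour share three qubits and determine that neighbour. It follows that the graph has no cycle of length 3, 4 or 5.

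**Lemma 1.** *Let a graph have 14 vertices, maximum degree at most 5, and no cycle of length at most 5. Let $\mathcal K$ be its set of vertices of degree at least 4. Then either $\sum_{v\in\mathcal K}(\deg v-3)\le4$, or $\mathcal K$ consists of three vertices, two of which have a common neighbour.*

*Proof.* For $S\subseteq\mathcal K$, give a pair in $S$ the score 2 if it is an edge, 1 if it has a common neighbour outside $S$, and 0 otherwise. Counting $S$ and its neighbours gives

$$\sum_{v\in S}(\deg v+1)\le14+\text{total score}. \tag{C1}$$

The case $|\mathcal K|\le2$ is trivial. If $|\mathcal K|=3$ and no two of its vertices have a common neighbour, the total score is at most 2, and Eq. (C1) gives the first alternative.

Now let $|S|=u\in\{4,5\}$, with $e$ edges and $z$ pairs of score zero. The total score is $\binom u2+e-z$, and $S$ spans a forest. We claim that $z\ge e$.

If $vv'$ is an edge and $v''$ is a third vertex of $S$, one of the pairs $vv''$, $v'v''$ has score zero, since otherwise there is a short cycle. Thus $z\ge u-2$ whenever $e\ge1$, which proves the claim unless $S$ spans a tree. In a tree, pairs at distance two or three have score zero. There are three such pairs for $u=4$ and at least five for $u=5$, so the claim holds there too.

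For $u=5$, Eq. (C1) now gives $25\le24$, which is impossible. For $|\mathcal K|=4$ it gives $\sum_{v\in\mathcal K}(\deg v+1)\le20$, which is the first alternative. ∎

Let $L=\sum_{|A|=4}\log_2(1+D_A)$, and assume $L\le16$. We shall show that $L=16$ and find the defects. Put

$$\omega=W_1+W_2+W_3,\qquad t_A=w_A+\tfrac12W_3(A)+\tfrac13W_2(A)\le D_A .$$

Let $m_A=\min(D_A,1)$, and let $y_A$ be $(t_A-1)/2$ clipped to $[0,1]$. Then $y_A>0$ implies $m_A=1$, and

$$1+D_A\ge(1+m_A)(1+y_A),\qquad m_A+2y_A\ge\min(t_A,3). \tag{C2}$$

We need three constraints on these numbers.

*First*, the neighbours of $A$ are the four-subsets of $\bar A$. A triple in $\bar A$ lies in two of them, and a pair lies in three. Hence

$$\sum_{B\sim A}t_B\le D_{\bar A}=1+2D_A. \tag{C3}$$

Since $t_B\ge1+2y_B$ whenever $y_B>0$, this implies

$$\sum_{B\sim A}y_B\le m_A\qquad\text{if }m_A<1. \tag{C4}$$

*Second*, at most two sets have $t_A>3$. Three such sets and their neighbours would comprise at least $18-(2+2+1)=13$ sets. All of these have $D>1$ by Eq. (C3), so we would have $L>3\cdot2+10=16$.

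By Eq. (A2), $t_A-3\le\frac12W_3+\frac43W_2$. By Eq. (A5),

$$\sum_At_A=W_4+3W_3+7W_2\ge18+8W_1+8W_2+3W_3 .$$

With $M=\sum_A m_A$ and $U=\sum_A y_A$, Eq. (C2) therefore gives

$$M+2U\ge18+2\omega. \tag{C5}$$

*Third*, let $B\ne B'$ have a common neighbour $A$, and put $J=B\cap B'$. Equation (2) gives $D_{\bar B}+D_{\bar B'}\le D_{\bar J}+D_A$. By Eq. (3), this reads

$$D_B+D_{B'}\le\tfrac52+\tfrac12D_A+4D_J .$$

Also $t_B\le D_B-\frac12D_J$, and the same holds for $B'$. Using Eq. (A2) and $A\cap J=\emptyset$, we get

$$t_B+t_{B'}\le4+\tfrac12W_3(A)+W_2(A)+3D_J\le4+3\omega .$$

Consequently,

$$y_B+y_{B'}\le1+\tfrac32\omega . \tag{C6}$$

We combine these constraints by means of the bound

$$\log_2(1+x)\ge g(x):=\frac{4x}{3+x}\ge x\qquad(0\le x\le1), \tag{C7}$$

whose first inequality is strict on $(0,1)$. To check this, note that $\log_2(1+x)-g(x)$ vanishes at $0$, $1$ and $3$. Its derivative has at most two zeros and is positive at $0$, so Rolle's theorem gives the claim.

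Order the four-sets by decreasing $m_A$. Let $\mathcal T$ consist of the first fourteen, and let $\mu$ be the fifteenth value. If $\mu=1$, then $M\ge15$ and

$$L\ge M+U=\tfrac12M+\tfrac12(M+2U)>16 .$$

So $\mu<1$, and every set with $y_A>0$ lies in $\mathcal T$.

Split $U=U_0+U_1+U_2$ according to whether a set has no, one, or at least two neighbours outside $\mathcal T$. Put $R=\sum_{A\notin\mathcal T}m_A$. By Eq. (C4), $R\ge U_1+2U_2$, and every $y_A$ counted in $U_1$ or $U_2$ is at most $\mu$. Lemma 1, applied to the graph induced on $\mathcal T$, and Eq. (C6) give

$$2U_0+U_1\le4+3\omega. \tag{C8}$$

For $x\le\mu$ we have $g(x)\ge4x/(3+\mu)$. For $\mu\le x\le1$ we have $g(x)\ge1-3(1-x)/(3+\mu)$. Moreover, Eq. (C5) gives

$$\sum_{A\in\mathcal T}(1-m_A)=14-M+R\le2U-4-2\omega+R .$$

Equations (C2) and (C7) now yield

$$L\ge14-\frac{3(2U-4-2\omega+R)}{3+\mu}+\frac{4(R+U_1+U_2)}{3+\mu}+U_0 .$$

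Using first $R\ge U_1+2U_2$ and then Eq. (C8), we obtain

$$(3+\mu)(L-16)\ \ge\ (3-\mu)(2-U_0)-U_1+6\omega\ \ge\ \tfrac12(1-\mu)U_1+\tfrac32\omega\ \ge\ 0 .$$

This proves Eq. (5).

If $L=16$, then $\omega=0$, the first relation in Eq. (C2) is an equality, and every $m_A$ and $y_A$ is 0 or 1. Hence $\mu=R=0$, $M\le14$ and $U=U_0\le2$. Equation (C5) forces $M=14$ and $U=2$. Thus two sets have defect 3, twelve have defect 1, and the rest have defect 0. ∎

## Appendix D

In both equality cases, all three-qubit marginals of the state $\psi$ are maximally mixed. Call a four-set *heavy* if its defect is 3. We use Rains's theorem [14] that every four-dimensional code on four qubits that detects all one-qubit errors is local-unitarily equivalent to $\mathcal C$.

**Lemma 2.** *On a heavy set, the marginal is locally equivalent to the maximally mixed state on $\mathcal C$. Two heavy sets $A,B$ cannot share exactly one qubit. If they share two, their stabilizers agree on $A\cap B$ up to signs, and $A\triangle B$ is heavy.*

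*Proof.* Write $16\rho_A=1+P$, where $P$ contains only weight-four strings. For $i\in A$,

$$\sum_{\sigma=X_i,Y_i,Z_i}\sigma(1+P)\sigma=3-P,\qquad\mathrm{Tr}[(1+P)(3-P)]=16(3-D_A)=0 .$$

Positivity gives $(1+P)\sigma(1+P)=0$ and $(1+P)(3-P)=0$. So $(1+P)/4$ is a rank-four projector to which Rains's theorem applies.

Let $h,h'$ be nontrivial stabilizers belonging to $A,B$. Both fix $\psi$, so $[h,h']\psi=0$. Their factors outside $A\cap B$ are invertible, and $\rho_{A\cap B}$ has full rank. Hence their factors on $A\cap B$ commute.

On one qubit this is impossible for all three choices of $h$. On two qubits, a product of two traceless involutions that commutes with $XX$, $YY$ and $ZZ$ equals one of them up to sign. Multiplying matching stabilizers gives three orthogonal strings on $A\triangle B$ that fix $\psi$. So $D_{A\triangle B}\ge3$, and equality follows from Eq. (A2). ∎

**Eight qubits.** By Lemma 2 and complementation, the sides of two heavy cuts meet in two qubits. They divide the qubits into four pairs, and the union of any two pairs is heavy. Choose local bases on the first two pairs, and then on each of the others, so that $XXXX$ and $ZZZZ$ fix $\psi$ on the union of the first pair with any other. Then $\psi$ has the form (8), with $|z_k|=\frac12$ because each pair is maximally mixed.

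Only four cuts have defect 1. After exchanging two qubits if necessary, we therefore have $D'=0$ and $D''=1$. Equation (10) gives $\sum_k z_k^2=0$, so the four squares form two opposite pairs.

Local unitaries on a pair realize all of $SO(4)$ in the basis $\beta_0,i\beta_1,i\beta_2,i\beta_3$. Acting identically on all four pairs, they permute the $z_k$ arbitrarily. Acting on one pair, they change any even number of signs. Up to a global phase we may thus take

$$2z=(1,\ \epsilon i,\ u,\ \epsilon'iu),\qquad\epsilon,\epsilon'=\pm1,\quad|u|=1 .$$

By Eq. (9), $D'=0$ means $(1+\epsilon\epsilon')\,\mathrm{Re}\,u=(\epsilon-\epsilon')\,\mathrm{Im}\,u=0$, so $u^2=-\epsilon\epsilon'$. Hence $2z$ has two entries $\pm1$ and two entries $\pm i$, with product 1. Every such vector is equivalent to $(1,1,i,-i)$. This completes the proof of Criterion 1. ∎

**Nine qubits.** The two heavy sets cannot share three qubits, by Eq. (C6). They cannot share one or two, by Lemma 2. We may therefore assume $\psi\in\mathcal C\otimes\mathcal C\otimes\mathbb C^2$.

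The marginal $\rho_{ab9}$ is flat of rank four, so $8\rho_{ab9}=1+Q$ with $Q^2=1$ and $Q\psi=\psi$. Strings of weight one to three have zero mean. Hence $Q=Q_a+Q_b$, where $Q_a$ contains only two-body terms on $a,9$, and $Q_b$ only two-body terms on $b,9$.

Each of the eight sets made of qubit 9 and three qubits of one block therefore has defect 1. A set meeting a block in one qubit has defect 0. A set with two qubits in each block has a defect that depends only on the two pairings, and each choice of pairings accounts for four sets. Since exactly twelve sets have defect 1,

$$\Omega:=\sum_{i,j,k,l}\langle a_ib_ja'_kb'_l\rangle^2=1, \tag{D1}$$

and all nonzero terms have the same $\kappa(i,j)$ and the same $\kappa(k,l)$.

The nonconstant parts of $Q_a^2$, $Q_b^2$ and $\{Q_a,Q_b\}$ are two-body terms on $a9$, $b9$ and $ab$ respectively, so each vanishes. By the singular value decomposition, the first two conditions say that the coefficient matrices of $Q_a$ and $Q_b$ have rank at most one. The third makes their axes on qubit 9 orthogonal. Using hats for unit spin components, we obtain

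$$Q=\cos\theta\ \hat a\,\hat\sigma_1+\sin\theta\ \hat b\,\hat\sigma_2,\qquad\{\hat\sigma_1,\hat\sigma_2\}=0 .$$

In the eigenbasis $|rs\rangle$ of $\hat a,\hat b$, it follows that $\psi=\frac12\sum_{r,s}|rs\rangle|e_{rs}\rangle|\chi_{rs}\rangle$. Here the $e_{rs}$ are orthonormal, and $\chi_{rs}$ has Bloch components $(r\cos\theta,s\sin\theta)$ along the two axes. The primed block gives a decomposition of the same kind.

Suppose that $\sin\theta\cos\theta\ne0$. The four $\chi_{rs}$ are then distinct rays. Comparing the two decompositions shows that each primed eigenvector overlaps only one $e_{rs}$. This correspondence commutes with $(r,s)\to(-r,-s)$, because that map sends each $\chi$ to the orthogonal ray. After relabelling and absorbing phases, we have $\psi=\frac12\sum|rs\rangle|rs\rangle|\chi_{rs}\rangle$.

The quantity $\Omega$ does not depend on the choice of logical axes, and $\langle\hat a\hat b\hat a'\hat b'\rangle=1$ exhausts it. The other four-body correlations vanish, which gives

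$$\sum_r\langle\chi_{r+}|\chi_{r-}\rangle=\sum_s\langle\chi_{+s}|\chi_{-s}\rangle=0 .$$

Expanding in the orthonormal basis $\chi_{+-},\chi_{-+}$, we find

$$0=\langle\chi_{++}|\chi_{--}\rangle=-2\langle\chi_{++}|\chi_{+-}\rangle\langle\chi_{++}|\chi_{-+}\rangle .$$

Neither factor vanishes, which is a contradiction.

Thus $Q$ is a single product, and so is its primed counterpart $Q'$. Exchanging the first two qubits of a block exchanges its two logical qubits. The factors of $Q$ and $Q'$ on qubit 9 commute, as in Lemma 2. We may therefore take $Q=\hat aZ_9$ and $Q'=\hat a'Z_9$, so that

$$\psi=\tfrac1{\sqrt2}\sum_{r=\pm}|r\rangle_a|r\rangle_{a'}|\eta_r\rangle_{bb'}|r\rangle_9 .$$

Both $\eta_\pm$ are maximally entangled, since $\rho_{ab}$ is maximally mixed. Their correlation matrices $O_\pm$ are orthogonal and have equal determinants.

Write $\hat a=\sum_i p_ia_i$ and $\hat a'=\sum_k p'_ka'_k$. Then

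$$\langle a_ib_ja'_kb'_l\rangle=p_ip'_kG_{jl},\qquad G=\tfrac12(O_++O_-).$$

The rotation $O_+^TO_-$ has a fixed axis, so $G$ has a singular value 1. Equation (D1) then forces $G=vv'^{\,T}$ with unit vectors $v,v'$. Only one pairing occurs in each block, so $p,v,p',v'$ all lie along coordinate axes.

Cyclic permutations of qubits $1,2,3$, and of $X,Y,Z$ on the whole block, act transitively on the nine pairs $(a_i,b_j)$. Conjugation by $a_2$ or $b_2$ adjusts the signs. Doing this in both blocks, we may assume that $a_1Z_9$, $a_1'Z_9$ and $b_1b_1'$ fix $\psi$.

Each $\eta_r$ is then an equal-weight superposition of $|{+}{+}\rangle$ and $|{-}{-}\rangle$. The two relative phases are opposite, because $G$ has rank one. A phase gate on qubit 9 now brings $\psi$ to the form (13). This completes the proof of Criterion 2. ∎
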